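# Hopf-cyclic homology beyond cocommutativity: quasitriangular Hopf algebras and $U_q(\mathfrak g)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khalkhali and Rangipour attached a cyclic module to a Hopf algebra with a modular pair in involution, and computed its homology in the cocommutative case. We extend their theorem to all quasitriangular Hopf algebras and all modular pairs in involution: cyclic homology is Tor over the derived quotient by one explicit central element. We then compute the theory for $U_q(\mathfrak g)$, for every semisimple $\mathfrak g$ and every $q$ that is not a root of unity. For $\mathfrak{sl}_2$ this corrects their stated answer.

## 1. Introduction

Let $H$ be a Hopf algebra over a commutative ring $k$, flat as a $k$-module. We use Sweedler notation without summation signs. A *modular pair in involution* consists of a character $\delta$ and a grouplike $\sigma$ such that $\delta(\sigma)=1$ and $h\mapsto\delta(h_{(2)})\sigma S(h_{(1)})$ is an involution. Explicitly, the last condition says
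$$h\sigma=\sigma S^2(\phi(h)),\qquad \phi(h):=\delta(Sh_{(1)})\,h_{(2)}\,\delta(h_{(3)}).\tag{1}$$

Khalkhali and Rangipour [KR], and independently Taillefer [Ta], made the bar construction for $\operatorname{Tor}^H(k,k_\delta)$ into a cyclic module. The cyclic operator of [KR] is
$$\tau(h^1\otimes\dots\otimes h^n)=\delta(h^n_{(2)})\,\sigma S(h^1_{(1)}\cdots h^n_{(1)})\otimes h^1_{(2)}\otimes\dots\otimes h^{n-1}_{(2)}.$$
Write $HC^{(\delta,\sigma)}_*(H)$ for its cyclic homology. The main computation of [KR] (Theorem 4.1) extends Karoubi's formula for groups: if $H$ is **cocommutative**, then
$$HC^{(\varepsilon,1)}_n(H)\cong\bigoplus_{i\ge0}\operatorname{Tor}^H_{n-2i}(k,k).$$

### Previous results

This formula was extended to module coefficients in [KR2, Theorem 3.22] and to cocommutative Hopf algebroids in [KP]. Jara and Ştefan [JS], generalizing Burghelea's theorem, treated coefficients induced from a cocommutative Hopf subalgebra, with coaction given by central grouplikes of finite or infinite order. All these results rely on cocommutativity.

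The problem of computing the theory for further quantum groups was posed in [KR]. To my knowledge, among the $U_q(\mathfrak g)$ only $\mathfrak{sl}_2$ has been treated, in [KR] itself. Kaygun and Sütlü [KS] computed the Connes–Moscovici cohomology of $U_q(\mathfrak g)$, which is a different theory, built on the coalgebra structure. Drupieski [Dr] showed that $\operatorname{Ext}_{U_q(\mathfrak g)}(k,k)$ is an exterior algebra when $q$ is an indeterminate, with partial results for numerical $q$.

### New results

Let $H$ be quasitriangular. Thus $R=R'\otimes R''$ is invertible, $R\Delta(h)=\Delta^{\rm op}(h)R$, $(\Delta\otimes1)R=R_{13}R_{23}$ and $(1\otimes\Delta)R=R_{13}R_{12}$. Given a modular pair in involution, put
$$g=R'\delta(R''),\qquad p=g^{-1}\sigma,\qquad v=R'\,p\,R''.$$
We will see that every left module $N$ on which $v$ acts as the identity is a coefficient module, with coaction $n\mapsto R''n\otimes R'p$. Its cyclic homology $HC_*(H,N)$ equals $HC_*^{(\delta,\sigma)}(H)$ when $N=k_\delta$.

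**Theorem A.** *The element $v$ is central, and $\varepsilon(v)=\delta(v)=1$. Let $A=H\oplus He$ be the dg algebra in which $e$ has homological degree $1$, commutes with $H$, and satisfies $e^2=0$ and $de=1-v$. Then*
$$HC_*(H,N)\cong\operatorname{Tor}^A_*(k,N).$$
*In particular, $HC_*^{(\delta,\sigma)}(H)\cong\operatorname{Tor}^A_*(k,k_\delta)$.*

So the coproduct and antipode affect cyclic homology only through $v$.

**Corollary.**

1. *Suppose $1-v=\sum a_jb_j$ with $a_j,b_j$ central, $\varepsilon(a_j)=0$ and $b_jN=0$. Then Karoubi's formula holds: $HC_n(H,N)\cong\bigoplus_{i\geq 0}\operatorname{Tor}^H_{n-2i}(k,N)$.*
2. *This applies whenever $v$ has finite order invertible in $k$. In particular it applies to every triangular Hopf algebra with the pair $(\varepsilon,u_R^{-1})$, where $u_R$ is the Drinfeld element.*
3. *If $1-v$ is not a zero divisor, then $HC_*(H,N)\cong\operatorname{Tor}^{H/(1-v)}_*(k,N)$.*

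Theorem 4.1 of [KR] is the case $R=1\otimes1$, $(\delta,\sigma)=(\varepsilon,1)$.

The $R$-matrix of $U_q(\mathfrak g)$ exists only in a completion, so Theorem A does not apply literally. We adapt its proof and then carry out the resulting computation.

**Theorem B.** *Let $k$ be a field of characteristic $0$ and let $q\in k^\times$ not be a root of unity. Let $\mathfrak g\neq0$ be semisimple of rank $r$, with Weyl group of degrees $2=m_1\le\dots\le m_r$. Let $U=U_q(\mathfrak g)$, with its modular pair $(\varepsilon,K_{2\rho})$. Let $y_j$ have degree $2m_j-1$.*

*(a) $\operatorname{Ext}^*_U(k,k)\cong\Lambda(y_1,\dots,y_r)$ as graded algebras.*

*(b) Let $u$ be the degree $2$ periodicity operator on cyclic cohomology, the linear dual of cyclic homology. As graded $k[u]$-modules,*
$$\bigl(HC_*^{(\varepsilon,K_{2\rho})}(U)\bigr)^*\cong k[u]/(u^2)\otimes\Lambda(y_2,\dots,y_r).$$
*Hence the periodic cyclic homology vanishes, and*
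$$\sum_n\dim HC_n^{(\varepsilon,K_{2\rho})}(U)\,z^n=(1+z^2)\prod_{j=2}^r(1+z^{2m_j-1}).$$

Part (a) extends Drupieski's theorem to every non-root of unity. Part (b) shows that Karoubi's formula fails for every $U_q(\mathfrak g)$.

For $\mathfrak{sl}_2$, part (b) gives $k$ in degrees $0$ and $2$, and zero otherwise. The last corollary of [KR] states instead that $HC_n=k$ for all $n\ne1$. Their Hochschild homology, $k$ in degrees $0$ and $3$, agrees with ours. However, it does not determine the map $HC_2\to HH_3$ in Connes' exact sequence. Their answer requires this map to vanish, and Theorem B shows that it is an isomorphism.

**Sources of ideas.** Cyclic operators built from a braiding and a twist appear in [AM]. Shapiro [Sh] uses a dg algebra of the same form as $A$, attached to the monad of anti-Yetter–Drinfeld contramodules, to express Hopf-cyclic cohomology of module algebras as Ext. The point of Theorem A is that an $R$-matrix lets one work over $H$ itself. Lemmas 3 and 7 adapt the Shamash–Eisenbud construction [Ei, §7]. Section 5 imitates fixed-point localization in equivariant cohomology.

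## 2. A paracyclic construction

Give $X_n=H^{\otimes(n+1)}$ the diagonal right action. Let $d_i$ and $s_i$ apply $\varepsilon$ and $\Delta$ to the $i$-th factor, for $0\le i\le n$. Define elements of $X_n$ by
$$[\,]=1,\qquad [h^1|\dots|h^n]=\bigl([h^1|\dots|h^{n-1}]\cdot h^n\bigr)\otimes1.$$
The map $h^1\otimes\dots\otimes h^n\otimes h\mapsto[h^1|\dots|h^n]\cdot h$ is a composite of bijections of the form $x\otimes h\mapsto xh_{(1)}\otimes h_{(2)}$. It identifies $X_\bullet$ with the simplicial bar resolution of the right module $k$. Thus the normalized complex $(P,b)$ of $X_\bullet$ is a flat resolution of $k$, with $P_n=(H/k)^{\otimes n}\otimes H$.

For a right module $Y$ and a left module $N$, let $(a|a')$ denote the operator $y\otimes n\mapsto ya\otimes a'n$. A *transfer* on $N$ is a family of linear endomorphisms $\Omega_Y$ of $Y\otimes N$, natural in $Y$, such that
$$\Omega_k=1,\qquad\Omega_{Y\otimes Z}=\Omega_Y\circ\Omega_Z,\tag{T1}$$
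$$\Omega_Y\circ(1|h)=(Sh_{(1)}|h_{(2)})\circ\Omega_Y\circ(h_{(3)}|1).\tag{T2}$$
In (T1), each operator acts on its own factor and on $N$. The elements $h$ satisfying (T2) form a subalgebra.

These are the anti-Yetter–Drinfeld axioms of [HKRS, JS] in operator form. This form also makes sense for a graded Hopf algebra, with graded modules and maps of degree zero. Everything in this section holds in that setting too.

**Lemma 1.** *Write $\Omega_Y(y\otimes n)=y'\otimes n'$. The map*
$$t_{V,Y}:(V\otimes Y)\otimes_HN\to(Y\otimes V)\otimes_HN,\qquad x\otimes y\otimes n\mapsto y'\otimes x\otimes n'$$
*is well defined. The operators $t_n=t_{H^{\otimes n},H}$ make $X_\bullet\otimes_HN$ paracyclic, and $t_n^{n+1}=t_{k,X_n}$.*

*Proof.* In $(Y\otimes V)\otimes_HN$ we have
$$y\otimes xh\otimes n=yS(h_{(1)})\otimes x\otimes h_{(2)}n.\tag{2}$$
By (2) and (T2), the elements $xh_{(1)}\otimes yh_{(2)}\otimes n$ and $x\otimes y\otimes hn$ have the same image. So $t_{V,Y}$ is well defined.

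It is natural in $V$ and $Y$, and (T1) gives
$$t_{V,k}=1,\qquad t_{V,Y\otimes Z}=t_{Z\otimes V,Y}\,t_{V\otimes Y,Z}.$$
Iterating gives the formula for $t_n^{n+1}$. Naturality in $V$ gives $d_it=td_{i-1}$ and $s_it=ts_{i-1}$ for $i\ge1$. Naturality in $Y$, applied to $\varepsilon$ and $\Delta$, gives $d_0t=d_n$ and $s_0t=t^2s_n$. ∎

On the normalized complex of any paracyclic module, Connes' operator $B=t_{n+1}s_n\sum_{i=0}^n(-1)^{ni}t_n^i$ satisfies
$$B^2=0,\qquad bB+Bb=1-t_n^{n+1};\tag{3}$$
see [GJ, §2]. In particular this holds on $P\otimes_HN$.

**Lemma 2.** *If $N=k_\delta$ has the transfer $y\otimes1\mapsto y\sigma\otimes1$, then $t_n=\tau$.*

*Proof.* By (2),
$$t_n[h^1|\dots|h^n]=\sigma\otimes\bigl([h^1|\dots|h^{n-1}]\cdot h^n\bigr)=\delta(h^n_{(2)})\,\sigma S(h^n_{(1)})\otimes[h^1|\dots|h^{n-1}].$$
Induction on $n$ gives
$$[a|h^1|\dots|h^{n-1}]=a\,h^1_{(1)}\cdots h^{n-1}_{(1)}\otimes[h^1_{(2)}|\dots|h^{n-1}_{(2)}].$$
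Substitute the formula for $\tau$ into this identity. The antipode cancels the product of $h^1,\dots,h^{n-1}$ in the first factor, leaving the expression above. ∎

## 3. Proof of Theorem A and the Corollary

**Lemma 3.** *Let $v\in H$ be central with $\varepsilon(v)=1$, and define $A$ as in Theorem A. Let $\beta$ be any $H$-linear operator of degree $1$ on $P$ with $\beta^2=0$ and $b\beta+\beta b=1-v$. If $v$ acts as the identity on $N$, then the mixed complex $(P\otimes_HN,b,\beta)$ has cyclic homology $\operatorname{Tor}_*^A(k,N)$.*

*Proof.* On $P\otimes_HA$, with Koszul signs, put $\partial=b\otimes1+1\otimes d$ and $\gamma=\beta\otimes1-1\otimes e$. Then $\gamma^2=0$ and $\partial\gamma+\gamma\partial=(1-v)-(1-v)=0$. Hence
$$L=\bigoplus_{j\ge0}w_j(P\otimes_HA),\qquad |w_j|=2j,\qquad d(w_jx)=w_j\partial x+w_{j-1}\gamma x$$
is a right dg $A$-module, where $w_{-1}=0$. The augmentations of $P$ and $A$ define a dg $A$-module map $L\to k$.

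Let $F_{-1}=w_0(P\otimes1)\cong P$, and for $j\geq 0$ let
$$F_j=F_{j-1}\oplus w_j(P\otimes e)\oplus w_{j+1}(P\otimes1).$$
These subcomplexes exhaust $L$. Up to shift and signs, $F_j/F_{j-1}$ is the cone of the identity of $P$, so it is acyclic. Thus $P\to L$ is a quasi-isomorphism, and so is $L\to k$.

Filtering $L$ by the index of $w_j$ gives dg $A$-submodules that split as graded modules. The successive quotients are shifts of $P\otimes_HA$. Since $P$ is a bounded below complex of flat modules, $L\otimes_A-$ preserves acyclic modules. So $L\otimes_AN$ computes $\operatorname{Tor}^A(k,N)$.

Finally, $L\otimes_AN=\bigoplus_jw_j(P\otimes_HN)$ has differential $w_jx\mapsto w_jbx+w_{j-1}\beta x$. This is the complex defining cyclic homology. ∎

**Proof of Theorem A.** Since $(\Delta\otimes1)R=R_{13}R_{23}$, the elements $g$ and $p$ are grouplike. Applying $1\otimes\delta$ to $R\Delta(h)=\Delta^{\rm op}(h)R$ gives $gh_{(1)}\delta(h_{(2)})=\delta(h_{(1)})h_{(2)}g$. Equivalently, $hg=g\phi(h)$. Since $\phi$ is bijective, (1) now gives
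$$hp=pS^2(h)\qquad\text{for all }h\in H.$$

For any left module $N$, set
$$\Omega_Y(y\otimes n)=yR'p\otimes R''n.$$
Condition (T1) follows from $(\varepsilon\otimes1)R=1$ and $(\Delta\otimes1)R=R_{13}R_{23}$. Condition (T2) is the computation
$$\begin{aligned}h_{(3)}R'pS(h_{(1)})\otimes h_{(2)}R''&=R'h_{(2)}pS(h_{(1)})\otimes R''h_{(3)}\\&=R'pS^2(h_{(2)})S(h_{(1)})\otimes R''h_{(3)}\\&=R'p\otimes R''h.\end{aligned}$$
By Lemma 1, $X_\bullet\otimes_HN$ is paracyclic, naturally in $N$, and $t_n^{n+1}(x\otimes n)=x\otimes vn$. If $v$ acts as the identity on $N$, this is a cyclic module, and $HC_*(H,N)$ is by definition its cyclic homology.

We have $\varepsilon(v)=1$ and $\delta(v)=\delta(gp)=\delta(\sigma)=1$. For $N=k_\delta$ the transfer is right multiplication by $gp=\sigma$. By Lemma 2 we recover the cyclic module of [KR].

Now take $N=H$. By naturality in $N$, the operators $t_n$ on $X_n=X_n\otimes_HH$ are right $H$-linear. Since $t_0(x)=xv$, the element $v$ is central. By (3), $B$ is an $H$-linear operator on $P$ with $B^2=0$ and $bB+Bb=1-v$. By naturality again, Connes' operator for any $N$ is $B\otimes_H1$. Apply Lemma 3 with $\beta=B$. ∎

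**Proof of the Corollary.** For central $a\in H$, define an $H$-linear operator on $P$ by
$$\mathrm{sh}_a[h^1|\dots|h^n]=\sum_{i=0}^n(-1)^i[h^1|\dots|h^i|a|h^{i+1}|\dots|h^n].$$
These operators anticommute and have square zero. Also $b\,\mathrm{sh}_a+\mathrm{sh}_a\,b=\varepsilon(a)-a$, because the inner terms cancel by centrality.

Under the hypothesis of part 1, Lemma 3 therefore applies to $\beta=-\sum b_j\,\mathrm{sh}_{a_j}$. This operator vanishes on $P\otimes_HN$, so $\operatorname{Tor}_n^A(k,N)\cong\bigoplus_i\operatorname{Tor}^H_{n-2i}(k,N)$.

For part 2, suppose $v^m=1$ with $m$ invertible. Then $1-v=(1-v)\bigl(1-\frac1m\sum_{i<m}v^i\bigr)$, which has the required form. Next, the Drinfeld element satisfies $S^2(h)=u_Rhu_R^{-1}$ and $u_R^{-1}=R''S^2(R')$, and it is grouplike when $R$ is triangular [Ma, §2.1]. So $(\varepsilon,u_R^{-1})$ satisfies (1). Using $(S\otimes S)R=R$, we get
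$$v=u_R^{-1}S^2(R')R''=u_R^{-1}S(u_R^{-1})=1.$$

In part 3, the map $A\to H/(1-v)$ is a quasi-isomorphism of dg algebras, so it preserves Tor. ∎

## 4. The twist for $U_q(\mathfrak g)$

The assertions of Theorem B are insensitive to field extension. Everything is defined over $\mathbb Q(q)$, which embeds in $\mathbb C$. So we take $k=\mathbb C$.

### Conventions and quoted results

We follow [Ja]. Let $Q$ be the root lattice, $\alpha_1,\dots,\alpha_r$ the simple roots, $W$ the Weyl group with length function $\ell$, and $\rho$ the half-sum of the positive roots. The algebra $U$ is $Q$-graded and generated by the $E_i$, $F_i$ and $K_\mu$ for $\mu\in Q$. The $E_i$ generate $U^+$ and the $F_i$ generate $U^-$.

For a simple root $\alpha=\alpha_i$, write $E,F,K$ for $E_i,F_i,K_\alpha$. Then $K_\mu E=q^{(\mu,\alpha)}EK_\mu$, and
$$\Delta E=E\otimes1+K\otimes E,\quad\Delta F=F\otimes K^{-1}+1\otimes F,\quad SE=-K^{-1}E,\quad SF=-FK.$$
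Since $(2\rho,\alpha)=(\alpha,\alpha)$, the pair $(\varepsilon,K_{2\rho})$ satisfies (1). For $\mathfrak{sl}_2$, the generators $x,y,\sigma$ of [KR] are $F,E,K^{-1}$, and their modular pair is ours.

We quote two results, valid for $q$ not a root of unity.

**The quasi-$R$-matrix** [Ja, 7.1, 7.4, 8.30]. There are elements $\Theta_\nu=\Theta^-_\nu\otimes\Theta^+_\nu\in U^-_{-\nu}\otimes U^+_\nu$, with $\Theta_0=1\otimes1$ and $\Theta_\nu=0$ unless $\nu\ge0$. They commute with every $K_\mu\otimes K_\mu$ and satisfy
$$(E\otimes1)\Theta_\nu+(K\otimes E)\Theta_{\nu-\alpha}=\Theta_\nu(E\otimes1)+\Theta_{\nu-\alpha}(K^{-1}\otimes E),\tag{4}$$
$$(1\otimes F)\Theta_\nu+(F\otimes K^{-1})\Theta_{\nu-\alpha}=\Theta_\nu(1\otimes F)+\Theta_{\nu-\alpha}(F\otimes K),\tag{5}$$
$$(1\otimes\Delta)\Theta_\nu=\sum_{\nu'+\nu''=\nu}(\Theta_{\nu''})_{12}(1\otimes K_{\nu'}\otimes1)(\Theta_{\nu'})_{13}.\tag{6}$$

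**The BGG resolution** [HK]. The trivial module has a resolution whose $j$-th term is the direct sum of the Verma modules of highest weights $w\rho-\rho$ with $\ell(w)=j$.

### A category with a natural transfer

Let $J_m\subset U^-$ be spanned by the monomials of length at least $m$ in the $F_i$. Let $\mathcal C$ be the abelian category of $Q$-graded left $U$-modules in which every vector is killed by some $J_m$. Morphisms have degree zero, and $\operatorname{Hom}$ will refer to them.

We do **not** require the grading to be the weight grading. The discrepancy is measured by the natural $U$-linear automorphisms
$$\kappa_\mu(n)=q^{-(\mu,\lambda)}K_\mu n\qquad(n\in N_\lambda).$$
They satisfy $\kappa_{\mu+\nu}=\kappa_\mu\kappa_\nu$. Write $\kappa_i=\kappa_{\alpha_i}$.

**Lemma 4.** *Every $N\in\mathcal C$ has a graded transfer, natural in $N$, given by the finite sum*
$$\Omega_Y(y\otimes n)=\sum_\nu y\,\Theta^+_\nu K_{2\rho-\lambda}\otimes\Theta^-_\nu\kappa_{\eta+\nu}n\qquad(y\in Y_\eta,\ n\in N_\lambda).$$
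*On the degree zero part $(X_n\otimes_UN)_0$ we have $t_n^{n+1}=1\otimes\theta$, where*
$$\theta(n)=\sum_\nu\Theta^+_\nu K_{2\rho-\lambda}\Theta^-_\nu\kappa_{\nu-\lambda}n$$
*is a natural $U$-linear endomorphism of $N$.*

*Proof.* Naturality and $\Omega_k=1$ are clear. For $z\in Z_\zeta$,
$$\Omega_Y\Omega_Z(y\otimes z\otimes n)=\sum_{\nu',\nu''}y\Theta^+_{\nu''}K_{2\rho-\lambda+\nu'}\otimes z\Theta^+_{\nu'}K_{2\rho-\lambda}\otimes\Theta^-_{\nu''}\Theta^-_{\nu'}\kappa_{\eta+\zeta+\nu'+\nu''}n.$$
By (6) this equals $\Omega_{Y\otimes Z}(y\otimes z\otimes n)$, which proves (T1).

It suffices to check (T2) on generators. For $K_\mu$ it holds because $\Theta_\nu$ commutes with $K_\mu\otimes K_\mu$. For $E$ and $F$, fix $y$ and $n$ and use the notation
$$\langle a\otimes a';\mu,\nu\rangle=y\,a'K_{2\rho-\lambda+\mu}\otimes a\,\kappa_{\eta+\nu}n,$$
extended linearly in the first argument. All sums below are over $\nu$.

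For $h=E$, the left side of (T2) is $\sum\langle\Theta_\nu(E\otimes1);-\alpha,\nu\rangle$. The three terms of $E\otimes1\otimes1+K\otimes E\otimes1+K\otimes K\otimes E$ give the right side
$$-\sum\langle\Theta_\nu(K^{-1}\otimes E);-\alpha,\nu+\alpha\rangle+\sum\langle(E\otimes1)\Theta_\nu;-\alpha,\nu\rangle+\sum\langle(K\otimes E)\Theta_\nu;-\alpha,\nu+\alpha\rangle.$$
The first sum uses $K_{2\rho-\lambda-\alpha}E=q^{-(\lambda,\alpha)}EK_{2\rho-\lambda-\alpha}$ and $q^{-(\lambda,\alpha)}n=K^{-1}\kappa_\alpha n$. The two sides agree by (4).

For $h=F$, the left side is $\sum\langle\Theta_\nu(F\otimes K);0,\nu\rangle$. The three terms of $F\otimes K^{-1}\otimes K^{-1}+1\otimes F\otimes K^{-1}+1\otimes1\otimes F$ give the right side
$$-\sum\langle\Theta_\nu(1\otimes F);0,\nu-\alpha\rangle+\sum\langle(F\otimes K^{-1})\Theta_\nu;0,\nu\rangle+\sum\langle(1\otimes F)\Theta_\nu;0,\nu-\alpha\rangle.$$
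In the first sum we moved $K^{-1}\otimes K^{-1}$ past $\Theta_\nu$. We then used $K_{2\rho-\lambda-\alpha}FK=q^{(\lambda,\alpha)}FK_{2\rho-\lambda}$ and $q^{(\lambda,\alpha)}K^{-1}n=\kappa_{-\alpha}n$. The two sides agree by (5).

In total degree zero we have $\eta=-\lambda$, so $t_{k,Y}(y\otimes n)=y\otimes\theta(n)$. Take $Y$ to be a suitable shift of $U$ and apply this to $h\otimes n=1\otimes hn$. This gives $h\theta(n)=\theta(hn)$. ∎

For $N=k$ the transfer is right multiplication by $K_{2\rho}$. By Lemma 2, $P\otimes_Uk$ is the mixed complex of Theorem B.

Conjugation by $K_\mu$ acts on its degree $\nu$ part by $q^{(\mu,\nu)}$. It acts trivially on $\operatorname{Tor}^U(k,k)$, because it is inner. Since $q$ is not a root of unity, all parts with $\nu\ne0$ are $b$-acyclic. Thus **$(P\otimes_Uk)_0$ computes both the Hochschild and the cyclic homology.**

**Lemma 5.** *There is an injective resolution $(I,b)$ of $k$ in $\mathcal C$, with an operator $B$ of degree $-1$, such that $B^2=0$, $bB+Bb=1-\theta$, and*
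$$\operatorname{Hom}(N,I)=\bigl((P\otimes_UN)_0\bigr)^*\tag{7}$$
*naturally in $N\in\mathcal C$, compatibly with $b$ and $B$.*

*Proof.* Let $^\vee$ denote the graded dual, and put
$$I^n=\bigcup_m(P_n/P_nJ_m)^\vee\subset P_n^\vee.$$
This is the set of vectors killed by some $J_m$. It is a submodule, since $J_{m+1}E_i\subset UJ_m$. Every map from an object of $\mathcal C$ to $P_n^\vee$ lands in $I^n$, which gives (7).

Since $P_n$ is graded free, (7) shows that $I^n$ is injective in $\mathcal C$. By Yoneda's lemma, (3) and Lemma 4, we obtain $B$ and its identities.

It remains to prove exactness. The complex $P$ is a free resolution of $k$ over $U^-$, so
$$H_i(P/PJ_m)=\operatorname{Tor}_i^{U^-}(k,U^-/J_m).$$
For $i=0$ and $m\geq1$ this is $k$. For $i>0$ it embeds in $\operatorname{Tor}^{U^-}_{i-1}(k,J_m)$, which lives in degrees $-\nu$ with $\nu$ of height at least $m$. So in each fixed degree it vanishes for large $m$. Dualize and pass to the direct limit. ∎

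For $w\in W$, let $\widetilde M_w=U/\sum_iUF_i$, with its generator placed in degree $\lambda_w=\rho-w\rho$. This module lies in $\mathcal C$. By the triangular decomposition, it is free over $k[\kappa_1^{\pm1},\dots,\kappa_r^{\pm1}]$. Its quotient
$$M_w=\widetilde M_w/(\kappa_1-1,\dots,\kappa_r-1)$$
is the Verma module of lowest weight $\lambda_w$.

**Lemma 6.** *On $\widetilde M_w$ we have $\theta=\kappa_{2w\rho}$. The Poincaré polynomial of $\operatorname{Ext}^*_{\mathcal C}(M_w,k)$ is $z^{\ell(w)}(1+z)^r$.*

*Proof.* On the generator only $\nu=0$ contributes to $\theta$. With $\lambda=\lambda_w$, it therefore acts there by
$$K_{2\rho-\lambda}\kappa_{-\lambda}=q^{(2\rho-\lambda,\lambda)}\kappa_{2\rho-2\lambda}=\kappa_{2w\rho},$$
because $(\rho+w\rho,\rho-w\rho)=0$. Both $\theta$ and $\kappa_{2w\rho}$ are $U$-linear, so they agree everywhere.

By (7), $\operatorname{Ext}^*_{\mathcal C}(\widetilde M_w,k)$ is dual to the degree $w\rho-\rho$ part of $\operatorname{Tor}_*^{U^-}(k,k)$. The BGG resolution is free over $U^-$, with generators of pairwise distinct weights. So this space is one-dimensional and lies in cohomological degree $\ell(w)$.

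Now divide successively by the regular sequence $\kappa_i-1$. Each of these operators is natural and kills $k$, so it acts by zero on $\operatorname{Ext}_{\mathcal C}(-,k)$. By the long exact sequence, each step multiplies the Poincaré polynomial by $1+z$. ∎

## 5. Proof of Theorem B

By Lemma 5, the cyclic cohomology is the cohomology of $(\operatorname{Hom}(k,I)[u],\,b+uB)$. We add $r$ auxiliary variables, compute the enlarged complex, and then set those variables to zero.

Let $T=k[u,c_1,\dots,c_r]$, with all variables of degree $2$. Write $x^\gamma$ for its monomials, where $\gamma\in\mathbb N^{r+1}$. Put
$$\Phi=u(1-\theta)+\sum_ic_i(\kappa_i-1).$$
It commutes with all morphisms of $\mathcal C$.

**Lemma 7.** *There is an operator $D=\sum_\gamma x^\gamma D_\gamma$ on $I\otimes T$, where $D_\gamma$ is an endomorphism of $I$ of cohomological degree $1-2|\gamma|$, such that*
$$D^2=\Phi,\qquad D\equiv b+uB\pmod{c_1,\dots,c_r}.$$

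*Proof.* The congruence prescribes the coefficients of the powers of $u$. By Lemma 5 they satisfy the corresponding equations in $D^2=\Phi$.

The chain map $\kappa_i-1$ on $I$ lifts the zero map of $k$, so it is null-homotopic. Take a null-homotopy as the coefficient of $c_i$.

For the remaining $\gamma$, proceed by induction on $|\gamma|\ge2$. We must solve
$$[b,D_\gamma]=-\sum_{\gamma'+\gamma''=\gamma,\ \gamma',\gamma''\ne0}D_{\gamma'}D_{\gamma''}.$$
Let $D'$ be the sum of the terms of order less than $|\gamma|$. The coefficient of $x^\gamma$ in $[D',D'^2-\Phi]=0$ shows that the right side is a cocycle in $\operatorname{End}(I)$. Its degree $2-2|\gamma|$ is negative. Since $\operatorname{Ext}_{\mathcal C}^{<0}(k,k)=0$, it is a coboundary. ∎

Suppose $\theta$ and all $\kappa_i$ act as the identity on $M\in\mathcal C$. Then
$$C(M)=(\operatorname{Hom}(M,I)\otimes T,\ D)$$
is a complex, and it is an exact contravariant functor of $M$. This applies to $k$, to direct sums of the $M_w$, and to their submodules.

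Let $\mathcal E$ be the graded algebra whose homogeneous elements are the homogeneous formal series $\sum x^\gamma\varphi_\gamma$ with $\varphi_\gamma\in\operatorname{End}(I)$. Since $\Phi$ is central, $[D,-]$ makes $\mathcal E$ a dg $T$-algebra. Every $C(M)$ is a dg $\mathcal E$-module by composition. The sums involved are finite because $I$ is bounded below.

The operator $D$ kills $k\subset I^0$, so restriction to $k$ is a chain map
$$\mathcal E\longrightarrow C(k).\tag{8}$$
It is surjective because the $I^n$ are injective. Its kernel is complete for the filtration by order in $x$. The graded pieces of the kernel are sums of shifts of the acyclic complex $\operatorname{Hom}(I/k,I)$. So the kernel is acyclic and (8) is a quasi-isomorphism.

Write $2w\rho=\sum_ia_i(w)\alpha_i$.

**Lemma 8.** *The module $H^*(C(M_w))$ is nonzero, $u$ acts on it injectively, and $c_i$ acts as $a_i(w)u$. Moreover, $H^*(C(M_w)/u)$ is one-dimensional, in degree $\ell(w)$.*

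*Proof.* Fix $i$. Let $M'$ be the quotient of $\widetilde M_w$ by $(\kappa_i-1)^2$ and the $\kappa_j-1$ with $j\ne i$. There is an exact sequence
$$0\to M_w\xrightarrow{\ \iota\ }M'\xrightarrow{\ \pi\ }M_w\to0,\qquad\iota\pi=\kappa_i-1.$$
By Lemma 6, $\theta=1+a_i(w)\iota\pi$ on $M'$. Hence $\Phi=(c_i-a_i(w)u)\,\iota\pi$ there.

Let $\varphi\in C(M_w)$ be a cocycle. By injectivity, $\varphi=\varphi'\iota$ for some $\varphi'\in\operatorname{Hom}(M',I)\otimes T$. Since $(D\varphi')\iota=0$, we can write $D\varphi'=\psi\pi$. Then
$$(D\psi)\pi=D^2\varphi'=\varphi'\Phi=(c_i-a_i(w)u)\,\varphi\pi.$$
So $(c_i-a_i(w)u)\varphi=D\psi$, which proves the claim about $c_i$. The same argument works after setting any of the variables to zero.

Let $G_j=H^*(C(M_w)/(u,c_{j+1},\dots,c_r))$. For $j\geq1$ we have just shown that $c_j$ kills $G_j$. So there are exact sequences
$$0\to G_j^n\to G_{j-1}^n\to G_j^{n-1}\to0.$$
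By Lemma 6, $G_0$ has Poincaré polynomial $z^{\ell(w)}(1+z)^r$. Hence $G_r=H^*(C(M_w)/u)$ has Poincaré polynomial $z^{\ell(w)}$.

Finally, write $H^n=H^n(C(M_w))$, which vanishes for $n<0$. Consider the exact sequence
$$H^{n-2}\xrightarrow{u}H^n\to G_r^n\to H^{n-1}\xrightarrow{u}H^{n+1}.$$
It shows in turn that $H^n=0$ for $n<\ell(w)$, that $H^{\ell(w)}\cong k$, and that $u$ is injective. ∎

Identify $k[c_1,\dots,c_r]$ with the polynomial functions of $c=\sum c_i\alpha_i\in Q\otimes k$. Let $p_1,\dots,p_r$ be homogeneous basic $W$-invariants of polynomial degrees $m_1,\dots,m_r$, with $p_1(c)=(c,c)$. Put
$$f_j=p_j(c)-p_j(2\rho)\,u^{m_j}.$$

**Proposition 9.** *The unit map $T\to H^*(\mathcal E)$ is surjective, with kernel $(f_1,\dots,f_r)$.*

*Proof.* We first describe $T/(f)$. By Chevalley's theorem, $k[c]$ is free over $k[p_1,\dots,p_r]$, and the coinvariant algebra has Poincaré polynomial $\sum_wz^{2\ell(w)}$ [Hu, Chapter 3]. So $T$ is free over $k[u,f_1,\dots,f_r]$, and $f_1,\dots,f_r,u$ is a regular sequence. Thus $T/(f)$ is free over $k[u]$, with Hilbert series
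$$\frac{\sum_wz^{2\ell(w)}}{1-z^2}.\tag{9}$$

Its specialization at $u=1$ has dimension $|W|$ and has the $|W|$ distinct points $c=2w\rho$, so it is reduced. A nonzero homogeneous element of a graded free $k[u]$-module stays nonzero at $u=1$. Consequently, every homogeneous polynomial vanishing at all the points $(u,c)=(1,2w\rho)$ lies in $(f)$.

Now let $F\in T$ be homogeneous and map to zero in $H^*(\mathcal E)$. Then $F$ kills each $H^*(\mathcal E)$-module $H^*(C(M_w))$. By Lemma 8, $F(1,2w\rho)=0$ for all $w$. Therefore the kernel $\mathfrak a$ of the unit map is contained in $(f)$.

Next we bound $H^*(\mathcal E)$ from above. Twist the BGG resolution by the automorphism $E_i\leftrightarrow F_i$, $K_\mu\mapsto K_{-\mu}$. This gives a resolution of $k$ in $\mathcal C$ with $j$-th term $\bigoplus_{\ell(w)=j}M_w$. Apply the exact functor $C(-)/u$. The long exact sequences and Lemma 8 give
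$$\dim H^n(C(k)/u)\le\sum_w\dim H^{n-\ell(w)}(C(M_w)/u)=\#\{w:2\ell(w)=n\}.$$
We also have
$$\dim H^n(C(k))\le\dim H^{n-2}(C(k))+\dim H^n(C(k)/u).$$
By (8), the Hilbert series of $H^*(\mathcal E)$ is thus bounded coefficientwise by (9). In each degree,
$$\dim(T/(f))^n\le\dim(T/\mathfrak a)^n\le\dim H^n(\mathcal E)\le\dim(T/(f))^n.$$
All three inequalities are equalities, which proves the proposition. ∎

**End of the proof of Theorem B.** Choose $\eta_j\in\mathcal E$ of degree $2m_j-1$ with $[D,\eta_j]=f_j$. Let $\mathcal K=T\otimes\Lambda(y_1,\dots,y_r)$ be the Koszul complex, with $dy_j=f_j$. Define a $T$-linear map $\mathcal K\to\mathcal E$ by
$$y_{j_1}\cdots y_{j_s}\longmapsto\eta_{j_1}\cdots\eta_{j_s}\qquad(j_1<\dots<j_s).$$
It is a chain map because the $f_j$ are central. Since the $f_j$ form a regular sequence, Proposition 9 shows that it is a quasi-isomorphism.

Composing with (8) gives a quasi-isomorphism $\mathcal K\to C(k)$. Both sides are free as graded $T$-modules. By the five lemma, it remains a quasi-isomorphism when we set variables to zero one at a time.

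*(b)* Set $c_1=\dots=c_r=0$. Then $C(k)$ becomes the cyclic cochain complex $(\operatorname{Hom}(k,I)[u],\,b+uB)$, and $\mathcal K$ becomes
$$k[u]\otimes\Lambda(y_1,\dots,y_r),\qquad dy_j=-p_j(2\rho)\,u^{m_j}.$$
Here $m_1=2$ and $p_1(2\rho)=4(\rho,\rho)\ne0$. For $j\ge2$, replace $y_j$ by the cocycle
$$y_j-\frac{p_j(2\rho)}{p_1(2\rho)}\,u^{m_j-2}y_1.$$
The cohomology is then $k[u]/(u^2)\otimes\Lambda(y_2,\dots,y_r)$. The periodicity operator has square zero, so both $\lim$ and $\lim^1$ of the periodicity tower vanish. Hence the periodic cyclic homology is zero.

*(a)* Set $u=0$ as well. The constant terms of the $\eta_j$ are cocycles in $\operatorname{End}(I)$, and their ordered products form a basis of $\operatorname{Ext}^*_{\mathcal C}(k,k)$. The forgetful algebra map $\operatorname{Ext}^*_{\mathcal C}(k,k)\to\operatorname{Ext}^*_U(k,k)$ is an isomorphism, by (7) and the paragraph preceding Lemma 5. The target is graded commutative because $U$ is a Hopf algebra. The classes $\eta_j$ have odd degree, so it is the exterior algebra on them. ∎
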